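\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\g{\mathfrak{g}}
\newcommand\z{\mathfrak{z}}
\newcommand\so{\mathfrak{so}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Restriction theorems for stratified groups]{Restriction Theorems for Free Two Step Groups and for Stratified Groups of Any Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range, endpoint included, of the restriction theorem for the sublaplacian on the free two step nilpotent group with any number of generators. We also prove that the sublaplacian of an arbitrary stratified group has a nontrivial restriction theorem if and only if one positive measure on the dual of the centre has a nontrivial Euclidean restriction theorem. This gives restriction theorems on groups of every step.
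\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $L^p$--$L^{p'}$ bounds for the spectral resolution of a sublaplacian on a stratified Lie group $G$. Let $\g=\g_1\oplus\dots\oplus\g_s$ be the Lie algebra of $G$, let $\z$ be its centre and let $Q=\sum j\dim\g_j$. An orthonormal basis $X_1,\dots,X_n$ of $\g_1$ defines the sublaplacian $L=-\sum X_j^2$. Following Strichartz \cite{Str}, one writes
\[
f=\int_0^\infty \cP_\lambda f\,d\lambda,\qquad L\cP_\lambda f=\lambda\cP_\lambda f.
\]
A \emph{restriction theorem} is an inequality
\begin{equation}\label{R}
\|\cP_\lambda f\|_{p'}\le C\lambda^{Q(\frac1p-\frac12)-1}\|f\|_p,\qquad \frac1p+\frac1{p'}=1 .
\end{equation}
The power of $\lambda$ is forced by homogeneity, and the case $p=1$ always holds. On $\RR^d$ the Stein--Tomas theorem \cite[Ch.~9]{St} says that \eqref{R} holds exactly for
\[
1\le p\le p_*(d):=2\,\frac{d+1}{d+3}.
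\]

M\"uller \cite{Mu} discovered that on the Heisenberg groups \eqref{R} fails for every $p>1$. He proved a substitute in mixed norms, with the $L^1$ norm in the central variable. Positive results followed for products of Heisenberg groups \cite{Th1} and for groups of $H$-type \cite{LW}. Casarino and Ciatti \cite{CC1} proposed to treat all M\'etivier groups by combining the Stein--Tomas theorem on the centre with the Koch--Ricci bounds \cite{KR} for the twisted Laplacian. Their argument applies to groups of $H$-type, but in general the change of variables on which it rests is not orthogonal. Niedorf \cite{Ni} points out that the general case is not established. He proves, on all two step groups, weaker estimates with a truncation in the central frequency, for $p\le\min\{p_*(\dim\g_1),p_*(\dim\g_2)\}$. Casarino and Ciatti later obtained an estimate of Stein--Tomas type on the free two step group with three generators \cite{CC2}. We know of no sharp result for the free groups in the literature, and of no result in step greater than two.

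Our first theorem solves the problem on all free two step groups.

\begin{theorem}\label{main}
Let $G$ be the free two step nilpotent group on $n\ge2$ generators, and put
\[
\kappa=\begin{cases} r(r-1)&\text{if } n=2r,\\ r(r+1)+1&\text{if } n=2r+1.\end{cases}
\]
For $1\le p\le2$, the estimate \eqref{R} holds if and only if
\[
p\le p_*(\kappa+1)=2\,\frac{\kappa+2}{\kappa+4}.
\]
\end{theorem}

For $n=2,3,4,5,6$ the critical exponents are $1$, $10/7$, $4/3$, $18/11$, $8/5$. They are not monotone in $n$. For $n\geq3$ they are not the Stein--Tomas exponents of the centre: $\kappa$ is asymptotic to $n^2/4$, half the dimension of the centre. For $n\ge5$ they exceed $p_*(n)$. The number $\kappa$ is the dimension of the singular adjoint orbit $O(n)/U(r)$, plus one if $n$ is odd. For Euclidean restriction to regular orbits see \cite{HHH}.

Our second theorem shows that, on every stratified group, the centre decides whether a restriction theorem exists. The operator $\cP_1$ is convolution with a positive definite function $K$. By Bochner's theorem there is a finite positive measure $\nu$ on $\z^*$ such that
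\[
K(\exp Z)=\int_{\z^*}e^{i\langle\mu,Z\rangle}\,d\nu(\mu),\qquad Z\in\z .
\]
Let $\rho(\nu)\ge1$ be the supremum of those $\rho\le2$ for which $\|\widehat\varphi\|_{L^2(\nu)}\le C\|\varphi\|_{L^\rho(\z)}$. As in \cite{Mu,CC1} we use the mixed norms
\[
\|f\|_{\rho,p}=\Big(\int_{G/\exp\z}\Big(\int_\z|f(g\exp Z)|^\rho\,dZ\Big)^{p/\rho}d\dot g\Big)^{1/p}.
\]

\begin{theorem}\label{general}
Let $L$ be a sublaplacian on any stratified group.
\begin{enumerate}
\item[(a)] The estimate \eqref{R} holds for some $p>1$ if and only if $\rho(\nu)>1$.
\item[(b)] If $1\le\rho<\rho(\nu)$, then for some $p>1$
\begin{equation}\label{mixed}
\|\cP_1f\|_{\rho',p'}\le C\|f\|_{\rho,p}.
\end{equation}
If $\rho(\nu)<\rho\le2$, then \eqref{mixed} fails for every $p$.
\item[(c)] If $\z=\g_s$, then \eqref{mixed} holds with $\rho=1$ and some $p>1$, whatever the value of $\rho(\nu)$.
\end{enumerate}
\end{theorem}

Part (c) is a version of M\"uller's theorem in arbitrary step. The criterion (a) can be checked without knowing the spectrum of $L$ in any representation.

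\begin{corollary}\label{symm}
Suppose that $\z=\g_s$. Suppose also that a compact connected group of automorphisms acts isometrically on $\g_1$ and fixes no nonzero vector of $\z$. Then \eqref{R} holds for some $p>1$. This applies to
\begin{enumerate}
\item[(i)] every complex stratified group whose centre is its last layer, with a Hermitian inner product on $\g_1$;
\item[(ii)] the free nilpotent group of odd step $s$ on $n$ generators, if $n$ is even or $n>s$.
\end{enumerate}
\end{corollary}

We do not compute $\rho(\nu)$ for a general group, and the exponents $p$ in Theorem \ref{general} and Corollary \ref{symm} are not claimed to be optimal.

We explain the proof of Theorem \ref{main}. One has to show that the part of $\cP_1$ coming from Schr\"odinger times of size $R$ has a kernel bounded by $R^{-\kappa/2}$. Stationary phase is hard to apply, because the eigenvalues cross and the Laguerre functions oscillate. We use instead that a rotation invariant function with controlled $L^2$ norm is small on large orbits. Two things are needed to make this sharp. First, the orbits met at time $R$ must be large; we prove this by continuing the heat kernel analytically along nonisometric automorphisms. Secondly, an $L^2$ bound controls only an average over the energy, and we must return to a single energy without loss. For this we adapt the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. The endpoint is reached by the interpolation argument of Bourgain \cite{Bo} and Bak and Seeger \cite{BS}. Theorem \ref{general} rests on a quantitative decay of $K$ modulo the centre, in the spirit of Howe and Moore \cite{HM}.

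In Section 2 we study the kernel $K$ on a stratified group, and in Section 3 we prove Theorem \ref{general} and Corollary \ref{symm}. Section 4 contains the formulas for the free two step groups. In Section 5 we prove Theorem \ref{main}, starting from a conditional statement and ending with the sharpness of the range.

\section{Spectral resolution of the sublaplacian on stratified groups}

We first recall the construction of $K$; compare \cite[Section 4]{MRT}. Let $E$ be the spectral measure of $L$ and let $\delta_t$ be the dilations of $G$. For Schwartz functions $f_1,f_2$, dilating $f_1$ and $f_2$ dilates the measure $\langle E(\cdot)f_1,f_2\rangle$. Hence the dilates of this measure depend smoothly on $t$ in total variation, and it has a smooth density on $(0,\infty)$. This density is $\langle\cP_\lambda f_1,f_2\rangle$. By the Plancherel formula for $L$ (see \cite{Ch}), the convolution kernel $K_F$ of $F(L)$ satisfies $|K_F|\le C\int|F(\lambda)|\lambda^{Q/2-1}d\lambda$. So $\cP_1$ maps $L^1$ to $L^\infty$, and $\cP_1f=f*K$ with $K$ bounded. The function $K$ is positive definite, and it is smooth because $LK=K$. By homogeneity
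\begin{equation}\label{KF}
K_F(g)=\int_0^\infty F(\lambda)\lambda^{Q/2-1}K(\delta_{\sqrt\lambda}g)\,d\lambda .
\end{equation}
We write $H_z$ for the kernel of $e^{-zL}$.

There are a unitary representation $\pi$ and a vector $v$ with $K(g)=\langle\pi(g)v,v\rangle$. For $Y\in\g$ let $A_Y$ be the self-adjoint operator with $\pi(\exp tY)=e^{itA_Y}$. Fix an inner product on $\g$. Since $K$ is smooth, $\|A_Yv\|\lesssim|Y|$, and so
\begin{equation}\label{lip}
|K(g\exp Y)-K(g)|\lesssim|Y| .
\end{equation}
Put
\[
m(Y)=\int_{-1}^1K(\exp tY)(1-|t|)\,dt=\langle w(A_Y)v,v\rangle,\qquad w(\tau)=\frac{\sin^2(\tau/2)}{(\tau/2)^2}.
\]
For $M\ge1$ the spectral theorem gives
\begin{equation}\label{m1}
m(Y)\lesssim\|\one_{[-M,M]}(A_Y)v\|^2+M^{-2},\qquad \|\one_{[-M,M]}(A_Y)v\|^2\lesssim m(Y/M).
\end{equation}
From \eqref{lip} and the Baker--Campbell--Hausdorff formula we get, for $|X|\le1$ and $Z\in\z$,
\begin{equation}\label{m2}
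|m(Y+X)-m(Y)|\lesssim|X|(1+|Y|)^s,\qquad |m(Z+X)-m(Z)|\lesssim|X| .
\end{equation}
In this section and the next, $a$ denotes a small positive exponent which may change from line to line.

\begin{lemma}\label{centre}
If $\rho(\nu)>1$, or if $\z=\g_s$, then $m(Z)\lesssim(1+|Z|)^{-a}$ for $Z\in\z$.
\end{lemma}

\begin{proof}
Let $\rho(\nu)>1$. By duality $k(Z)=K(\exp Z)$ belongs to $L^P(\z)$ for some finite $P$. As $k$ is bounded and Lipschitz,
\[
|k(Z)|^{P+\dim\z}\lesssim\int_{|Z'-Z|\le1}|k(Z')|^PdZ'.
\]
So the integrals of $|k|^{P+\dim\z}$ over lines are uniformly bounded, and H\"older's inequality gives the claim.

Let $\z=\g_s$. Since $H_1$ is a Schwartz function, \eqref{KF} gives
\[
\int_0^\infty e^{-\lambda}\lambda^{Q/2-1}m(\lambda^{s/2}Z)\,d\lambda=\int_{-1}^1H_1(\exp tZ)(1-|t|)\,dt\lesssim|Z|^{-1}.
\]
Keeping only $1/2\le\lambda\le1$ we find $\|\one_{[-1,1]}(A_Z)v\|^2\lesssim|Z|^{-1}$. Then \eqref{m1} yields $m(Z)\lesssim M/|Z|+M^{-2}$ for all $M\ge1$.
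\end{proof}

We denote by $Y'$ the component of $Y\in\g$ orthogonal to $\z$.

\begin{proposition}\label{decay}
If $\rho(\nu)>1$, or if $\z=\g_s$, then $|K(\exp Y)|\lesssim(1+|Y'|)^{-a}$ for all $Y\in\g$.
\end{proposition}

\begin{proof}
Let $\g^{(j)}=\z+\g_j+\dots+\g_s$. Consider the statements
\begin{align*}
(S_j)&\qquad m(Y)\lesssim(1+|Y|)^{-a}&&\text{for } Y\in\g^{(j)},\\
(D_j)&\qquad |K(\exp Y)|\lesssim(1+|Y'|)^{-a}&&\text{for } Y\in\g^{(j)}.
\end{align*}
Lemma \ref{centre} is $(S_s)$, and $(D_s)$ is trivial. We show that $(S_{j+1})\Rightarrow(D_j)\Rightarrow(S_j)$.

Let $g=\exp Y$ with $Y\in\g^{(j)}$ and $|Y'|$ large. Then $\Ad(g^{-1})X_l=X_l+W_l$ with $W_l\in\g^{(j+1)}$. Because the $X_l$ generate $\g$, the operator $\Ad(g^{-1})$ is a polynomial function of $W_1,\dots,W_n$. So is its logarithm $-\ad Y$. As $|Y'|\lesssim\|\ad Y\|$, there is an index $l$ with $|W_l|\gtrsim|Y'|^a$. We drop this index. For $M\ge1$,
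\begin{align*}
K(g)&=\langle\pi(g)v,\one_{[-M,M]}(A_X)v\rangle+O(M^{-1})\\
&=\langle\pi(g)\one_{[-M,M]}(A_{X+W})v,v\rangle+O(M^{-1}).
\end{align*}
Choose $M=|W|^{1-c}$ with $c=1/(2s+2)$. By \eqref{m1}, \eqref{m2} and $(S_{j+1})$,
\[
|K(g)|^2\lesssim m(W/M)+M^{-1}(|W|/M)^s+M^{-2}\lesssim|W|^{-a}.
\]
This is $(D_j)$.

Now let $Y=Y'+Z\in\g^{(j)}$ be large. If $|Y'|\ge|Y|^{1/4}$, we insert $(D_j)$ in the definition of $m(Y)$. Otherwise we take $M=|Y|^{1/2}$ in \eqref{m1} and use \eqref{m2} and $(S_s)$:
\[
m(Y)\lesssim m(Z/M)+|Y'|/M+M^{-2}\lesssim|Y|^{-a}.
\]
This is $(S_j)$. The proposition is $(D_1)$.
\end{proof}

\section{Restriction estimates for stratified groups}

\begin{proof}[Proof of Theorem \ref{general}]
For $g=\exp Y$ let $T_g$ be convolution on $\z$ with the function $Z\mapsto K(g\exp Z)$. Suppose that $\rho(\nu)>1$ or $\z=\g_s$. By Proposition \ref{decay},
\[
\|T_g\|_{1\to\infty}\lesssim(1+|Y'|)^{-a}.
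\]
Since $\pi(g)$ is unitary and commutes with $\pi(\exp\z)$, the Cauchy--Schwarz inequality gives
\[
|\langle T_g\varphi,\psi\rangle|\le\|\widehat\varphi\|_{L^2(\nu)}\|\widehat\psi\|_{L^2(\nu)}.
\]
So $T_g$ is bounded from $L^{\rho_0}$ to $L^{\rho_0'}$, uniformly in $g$, if $\rho_0<\rho(\nu)$. For $1\le\rho<\rho_0$, interpolation gives
\[
\|T_g\|_{\rho\to\rho'}\lesssim(1+|Y'|)^{-a\theta},\qquad \frac1\rho=\theta+\frac{1-\theta}{\rho_0}.
\]
For $\rho=1$ this holds with $\theta=1$ and no $\rho_0$ is needed. The right side is a function on $G/\exp\z$, and it lies in $L^{p'/2}$ as soon as $a\theta p'>2\dim(\g/\z)$. Minkowski's inequality, followed by Young's inequality on $G/\exp\z$, now gives \eqref{mixed}. This proves (c) and the first half of (b). Since $\theta\to1$ as $\rho\to1$, we may take $p=\rho$ when $\rho$ is close to $1$. This proves the sufficiency in (a).

Conversely, for a Schwartz function $\varphi$ on $\z$ put
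\[
f(g)=\int_\z\varphi(Z)H_1(g\exp(-Z))\,dZ .
\]
Then $\|f\|_{\rho,p}\lesssim\|\varphi\|_\rho$ for all $p$, and $\langle\cP_1f,f\rangle=e^{-2}\|\widehat\varphi\|^2_{L^2(\nu)}$. Thus \eqref{mixed} implies $\rho\le\rho(\nu)$. This completes (b), and the case $\rho=p$ completes (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{symm}]
The function $k(Z)=K(\exp Z)$ is invariant under the compact group. Given a large $Z\in\z$, there is a unit vector $B$ in the Lie algebra of this group with $|BZ|\gtrsim|Z|$. Put $\tau=|Z|^{-2/3}$. For $|t|\le1$, \eqref{lip} gives
\[
k(Z)=k(e^{t\tau B}Z)=k(Z+t\tau BZ)+O(|Z|^{-1/3}).
\]
We integrate against $(1-|t|)\,dt$ and apply Lemma \ref{centre}:
\[
|k(Z)|\le\int w(\tau\langle\mu,BZ\rangle)\,d\nu(\mu)+C|Z|^{-1/3}=m(\tau BZ)+C|Z|^{-1/3}\lesssim|Z|^{-a}.
\]
By Young's inequality $\rho(\nu)>1$, and Theorem \ref{general} applies.

In case (i) the circle acts on $\g_j$ by $e^{ij\theta}$. In case (ii) the centre is the last layer, and it is an $SO(n)$-submodule of $(\RR^n)^{\otimes s}$. Under the stated conditions no nonzero tensor is fixed by all diagonal matrices in $SO(n)$.
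\end{proof}

\section{Spectral resolution of the sublaplacian on free two step groups}

From now on $n=2r+\eps$ with $\eps\in\{0,1\}$, and $G=\RR^n\times\so(n)$ with the product
\[
(x,u)(y,u')=\big(x+y,u+u'+\tfrac12[x,y]\big),\qquad [x,y]=xy^T-yx^T.
\]
Put $D=\dim\so(n)$ and $\langle\mu,u\rangle=\frac12\tr(\mu u^T)$, so that $\langle\mu,[x,y]\rangle=\langle x,\mu y\rangle$. Implicit constants may depend on $n$ and on the number of derivatives or the order of decay involved.

Let $\pm ib_1,\dots,\pm ib_r$ be the eigenvalues of $\mu\in\so(n)$, apart from one zero if $n$ is odd, with $b_1\ge\dots\ge b_r\ge0$. Put $\Omega_\mu=(-\mu^2)^{1/2}$. Weyl's integration formula shows that the image of $d\mu$ under $\mu\mapsto b$ is
\begin{equation}\label{weyl}
c\prod_{i<j}(b_i^2-b_j^2)^2\prod_ib_i^{2\eps}\,db\lesssim\prod_ib_i^{4(r-i)+2\eps}\,db.
\end{equation}
For almost every $\mu$, the space $\RR^n$ is the orthogonal sum of $r$ invariant planes and, if $\eps=1$, of the line $\ker\mu$. Let $x_1,\dots,x_r$ and $x_0$ be the corresponding components of $x$. For $k\in\NN^r$ put
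\[
\lambda_k(\mu)=\sum_j(2k_j+1)b_j,\qquad \varphi_k^\mu(x)=\prod_j\mathrm L_{k_j}\big(\tfrac12b_j|x_j|^2\big)e^{-b_j|x_j|^2/4},
\]
where the $\mathrm L_j$ are the Laguerre polynomials. We write
\[
f(x,u)=(2\pi)^{-D}\int f^\mu(x)e^{i\langle\mu,u\rangle}d\mu .
\]
The kernel of $F(L)$ is given by (see \cite{MM,Ni})
\begin{equation}\label{kernel}
K_F^\mu(x)=(2\pi)^{-r-\eps}\,b_1\cdots b_r\sum_k\widetilde F(\lambda_k(\mu),x_0)\,\varphi_k^\mu(x),
\end{equation}
where $\widetilde F(\lambda,x_0)=F(\lambda)$ if $\eps=0$, and
\[
\widetilde F(\lambda,x_0)=\int_\RR F(\lambda+\eta^2)e^{i\eta x_0}d\eta\qquad\text{if }\eps=1 .
\]
In particular (see also \cite{Cy}), for $\re z>0$,
\begin{equation}\label{heat}
H_z^\mu(x)=(4\pi z)^{-n/2}\prod_j\frac{zb_j}{\sinh zb_j}\,\exp\Big(-\frac1{4z}\big\langle z\Omega_\mu\coth(z\Omega_\mu)x,x\big\rangle\Big).
\end{equation}

\begin{lemma}\label{laguerre}
We have $|\varphi_k^\mu|\le1$, and for all $\alpha$ and $N\in\NN$
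\[
|\partial_x^\alpha\varphi_k^\mu(x)|\lesssim(1+\lambda_k(\mu))^{(|\alpha|+N)/2}(1+|\mu x|)^{-N}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf q,\mathsf p$ be the position and momentum operators on $L^2(\RR)$, and let $U(y)=e^{i(y_1\mathsf q+y_2\mathsf p)}$. Then $\mathrm L_j(|y|^2/2)e^{-|y|^2/4}$ is the diagonal matrix coefficient of $U(y)$ at the $j$-th Hermite function \cite{Th2}. Differentiating $U(y)$, or multiplying it by $y_1$ or $y_2$, amounts to taking an anticommutator or a commutator with $\mathsf q$ or $\mathsf p$. Each such operation therefore costs a factor $O(\sqrt{2j+1})$. Now put $y=\sqrt{b_l}\,x_l$ in the $l$-th plane and use $(2k_l+1)b_l\le\lambda_k(\mu)$.
\end{proof}

For a function $\omega\ge0$ on $(0,\infty)$ we consider the measure
\[
d\nu_\omega(\mu)=b_1\cdots b_r\sum_k\omega(\lambda_k(\mu))\,d\mu .
\]
Its averages under dilations are controlled by Lebesgue measure.

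\begin{lemma}\label{average}
Let $\Phi,\Phi_1\ge0$ satisfy $\Phi(\mu)\le\int_0^\infty\tau^{D+r}e^{-\tau/2}\Phi_1(\tau\mu)\,d\tau$. Then
\[
\int\Phi\,d\nu_\omega\lesssim\int_0^\infty\omega(\lambda)(1+\lambda)^{D+r}d\lambda\,\int\Phi_1(\mu)(1+|\mu|)^{-D-1}d\mu .
\]
\end{lemma}

\begin{proof}
Replace $\mu$ by $\mu/\tau$. Then, in the $k$-th term, use $\lambda=\lambda_k(\mu)/\tau$ in place of $\tau$. Since $\tau e^{-\tau/2}\lesssim e^{-\tau/4}$, we obtain
\[
\int\Phi\,d\nu_\omega\lesssim\iint\Phi_1(\mu)\,\omega(\lambda)\,b_1\cdots b_r\sum_ke^{-\lambda_k(\mu)/4\lambda}\,\frac{d\lambda}\lambda\,d\mu .
\]
It remains to note that
\[
b_1\cdots b_r\sum_ke^{-\lambda_k(\mu)/4\lambda}=\prod_j\frac{b_j}{2\sinh(b_j/4\lambda)}\lesssim\lambda^re^{-b_1/8\lambda}\lesssim\frac{\lambda^r(1+\lambda)^{D+1}}{(1+|\mu|)^{D+1}}.\qedhere
\]
\end{proof}

The next lemma will play the role of an integration by parts. It involves no derivatives of the individual eigenvalues of $\mu$.

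\begin{lemma}\label{complex}
Let $S$ be an orthogonal projection of $\RR^n$ with $Sx=0$. Put
\[
A=I+(e^\theta-1)S,\qquad\mu_\theta=A\mu A,
\]
and let $z=1+it$ with $t\ge1$. Then $\theta\mapsto H_z^{\mu_\theta}(x)$ extends holomorphically to the rectangle $|\re\theta|\le\frac1{20}$, $-\frac1{20}\le\im\theta\le0$, and there
\[
|H_z^{\mu_\theta}(x)|\le C\exp\big(-c\,t\,|\im\theta|\tr(S\Omega_\mu)\big).
\]
The constants $C,c>0$ depend only on $n$.
\end{lemma}

\begin{proof}
We use the product formula for $\sinh$ and the partial fraction expansion of $\coth$ in \eqref{heat}. With $s$ running over $\pi,2\pi,3\pi,\dots$, they give
\[
H_z^\mu(x)=\frac{(4\pi z)^{-n/2}}{\prod_s\det(I+z\mu/s)}\exp\Big(-\frac{|x|^2}{4z}-\frac1{2z}\sum_sx^T\big(x-(I+z\mu/s)^{-1}x\big)\Big).
\]
This formula defines a holomorphic function of the complex skew-symmetric matrix $\mu$ wherever the determinants do not vanish. The terms of order $1/s$ cancel by skew-symmetry, so the sum and the product converge.

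Put $B=zA^2$. Then $B$ has positive definite real part, $Bx=zx$, and
\[
I+z\mu_\theta/s=A^{-1}(I+B\mu/s)A .
\]
If $x'=y+B\mu y/s$, then, since $y^*\mu y$ is imaginary,
\begin{equation}\label{accr}
\re\big((x')^*\mu y\big)=s^{-1}\re\big((\mu y)^*B^*\mu y\big)\ge0,
\end{equation}
with equality only if $\mu y=0$. Taking $x'=0$ we see that $I+B\mu/s$ is invertible. Taking $x'=x$, and using $Ax=x$, we get
\[
z^{-1}x^T\big(x-(I+z\mu_\theta/s)^{-1}x\big)=z^{-1}x^T(x-y)=s^{-1}x^*\mu y .
\]
By \eqref{accr}, the exponential factor in $H_z^{\mu_\theta}(x)$ has modulus at most $1$.

The matrix $A^2\mu$ is similar to $\mu_\theta$. So its eigenvalues are $\pm ic_1,\dots,\pm ic_r$, and one more zero if $n$ is odd. If $A^2\mu y=ic_jy$ with $c_j\ne0$, then $(\mu y)^*A^2\mu y$ is a nonzero real multiple of $c_j$. We may therefore choose the signs so that $2\im\theta\le\arg c_j\le0$. Then $0<\arg(zc_j)\le\arg z$, so that
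\[
\re(zc_j)\ge|c_j|,\qquad\re(zc_j)\ge t|\im c_j| .
\]
It follows that
\[
\Big|\prod_s\det(I+z\mu_\theta/s)\Big|=\prod_j\Big|\frac{\sinh zc_j}{zc_j}\Big|\gtrsim|z|^{-r}\exp\Big(\frac t2\sum_j|\im c_j|\Big).
\]

It remains to bound $\sum|\im c_j|$ from below. For $s>0$ let $N_s=\mu(s+\mu)^{-1}$ and $M_s=SN_sS$. The symmetric part of $N_s$ is $N_s^TN_s=\Omega_\mu^2(s^2+\Omega_\mu^2)^{-1}$. Hence
\[
\|M_s\|\le1,\qquad\|M_s\|_{HS}^2\le\tr M_s,\qquad\int_0^\infty\tr M_s\,ds=\frac\pi2\tr(S\Omega_\mu).
\]
Put $\zeta=e^{2\theta}-1$, so that $|\zeta|\le1/4$. With principal logarithms,
\[
\sum_j\log(1+c_j^2/s^2)=\log\det(I+\mu/s)+\tr\log(I+\zeta M_s).
\]
Indeed, the exponential of each side is $\det(I+A^2\mu/s)$, and the two sides are continuous in $\theta$ and agree at $\theta=0$. The last term is real for real $\zeta$. Its derivative in $\zeta$ differs from $\tr M_s$ by at most $\frac13\|M_s\|_{HS}^2$. So its imaginary part has the sign of $\im\zeta$ and modulus at least $\frac23|\im\zeta|\tr M_s$. Integrating in $s$, and using $\int_0^\infty\log(1+c_j^2/s^2)\,ds=\pi c_j$, we conclude that
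\[
\sum_j|\im c_j|\ge\tfrac13|\im\zeta|\tr(S\Omega_\mu)\gtrsim|\im\theta|\tr(S\Omega_\mu).\qedhere
\]
\end{proof}

\section{Restriction estimates for free two step groups}

Let $\phi_0\in C_c^\infty(-2,2)$ be real, even and equal to $1$ on $[-1,1]$. Let $\phi(t)=\phi_0(t)-\phi_0(2t)$ for $t>0$, and $\phi(t)=0$ for $t\le0$. For $R=2,4,8,\dots$ put
\[
F_R(\lambda)=\int\phi(t/R)e^{it}e^{-(1+it)\lambda}dt=Re^{-\lambda}\widehat\phi(R(\lambda-1)),
\]
and let $K_R$ be the kernel of $F_R(L)$. Put also $F_1(\lambda)=\frac12e^{-\lambda}\widehat{\phi_0}(\lambda-1)$. Since $\langle\cP_\lambda f_1,f_2\rangle$ is continuous in $\lambda$, we have, weakly,
\begin{equation}\label{sum}
\frac{2\pi}e\,\cP_1=\sum_{R=1,2,4,\dots}\big(F_R(L)+F_R(L)^*\big).
\end{equation}
We begin with a conditional statement. Its proof follows \cite{Bo,BS}.

\begin{proposition}\label{cond}
If $\kappa>0$ and $\|K_R\|_\infty\lesssim R^{-\kappa/2}$, then \eqref{R} holds for $1\le p\le p_*(\kappa+1)$.
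\end{proposition}

\begin{proof}
By interpolation with $p=1$ we may take $p=p_*(\kappa+1)$. For sets $A,B$ of finite measure,
\[
|\langle F_R(L)\one_A,\one_B\rangle|\lesssim\min\big\{R|A|^{1/2}|B|^{1/2},\,R^{-\kappa/2}|A||B|\big\}.
\]
Summing in $R$ we get $|\langle\cP_1\one_A,\one_B\rangle|\lesssim(|A||B|)^{1/p}$. By homogeneity it follows that
\[
\|F_R(L)\one_A\|_2^2=\int|F_R(\lambda)|^2\langle\cP_\lambda\one_A,\one_A\rangle\,d\lambda\lesssim R|A|^{2/p}.
\]
The same holds for the adjoint. So the first entry of the minimum may be replaced by $R^{1/2}|A|^{1/p}|B|^{1/2}$. Summing again,
\[
|\langle\cP_1\one_A,\one_B\rangle|\lesssim|A|^\alpha|B|^\beta,\qquad\alpha=\frac{\kappa/p+1}{\kappa+1},\quad\beta=\frac{\kappa/2+1}{\kappa+1}.
\]
By symmetry $\alpha$ and $\beta$ may be exchanged. Since $\alpha\ne\beta$ and $\alpha+\beta=2/p$, the Marcinkiewicz theorem for restricted weak types gives \eqref{R}.
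\end{proof}

To prove the kernel bound, fix $R\ge2$ and $(x,u)\in G$. Let $\sigma_1\ge\dots\ge\sigma_r\ge0$ be the numbers attached to $u$ as the $b_j$ are attached to $\mu$. Put
\[
a_i=\min\Big\{1,\frac{1+\sigma_i}R\Big\},\qquad\beta_i=\max\{a_i^2,R^{-19/20}\},\qquad\Theta=1+\frac{|x|^2}R .
\]
Since $R^{-1}\le a_i\le1$, we have
\begin{equation}\label{ab}
\beta_i\le a_i^{19/20}.
\end{equation}
We first show that a small $\sigma_i$ can only be produced by a small $b_i$.

\begin{lemma}\label{local}
There is an $O(n)$-invariant function $\chi$ on $\so(n)$, with $0\le\chi\le1$ and supported where $b_i\le C\beta_i$ for all $i$, such that for every $N$
\[
\Big|\int(1-\chi(\mu))K_R^\mu(x)e^{i\langle\mu,u\rangle}d\mu\Big|\lesssim R^{-N}.
\]
\end{lemma}

\begin{proof}
Let $e_i(\mu)$ be the $i$-th elementary symmetric function of $b_1^2,\dots,b_r^2$, with $e_0=1$. Put $B_i=(e_i/e_{i-1})^{1/2}$. Then $B_i\approx b_i$ and $B_1=|\mu|$. Choose a smooth $\psi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With a large constant $C_0$, put
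\[
\chi_0=\psi_0(B_1/2),\qquad\chi_i=\psi_0\big(B_i/(C_0\beta_i)\big),\qquad\chi=\chi_0\chi_1\cdots\chi_r .
\]
On the support of $1-\chi_0$ we have $\lambda_k(\mu)\ge2$ for all $k$. For $\lambda\ge2$ we have $|F_R(\lambda)|\lesssim R^{-N}e^{-\lambda}$. So \eqref{kernel} gives $|K_R^\mu(x)|\lesssim R^{-N}H_1^\mu(0)$ there, and this part is negligible. It remains to prove, for $1\le i\le r$ and $z=1+it$ with $R/2\le t\le2R$, that
\begin{equation}\label{negl}
\Big|\int\psi(\mu)\,H_z^\mu(x)e^{i\langle\mu,u\rangle}d\mu\Big|\lesssim R^{-N},\qquad\psi=\chi_0\cdots\chi_{i-1}(1-\chi_i).
\end{equation}
If $C_0$ is large, $\psi$ vanishes unless $\beta_i<1$. So we may assume that $\sigma_i\le R\beta_i^{1/2}$.

There is a subspace of dimension $n-2i+2$ on which $u$ has norm at most $\sigma_i$. Let $S$ be the orthogonal projection onto its intersection with $x^\perp$. The range of $S$ has dimension greater than $n-2i$. So it contains a unit vector in the span of the first $2i$ eigenvectors of $\Omega_\mu$, and
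\[
T:=\tr(S\Omega_\mu)\ge b_i\qquad\text{for every }\mu .
\]
Let $\mu_\theta$ be as in Lemma \ref{complex}. For real $\theta$ the map $\mu\mapsto\mu_\theta$ has Jacobian $e^{l\theta}$, where $l=(n-1)\tr S$. Take $\varrho\in C_c^\infty(-\frac1{20},\frac1{20})$ with integral one. The integral in \eqref{negl} equals
\begin{equation}\label{flow}
\int\Big(\int\varrho(\theta)e^{l\theta}\psi(\mu_\theta)\,H_z^{\mu_\theta}(x)e^{i\langle\mu_\theta,u\rangle}d\theta\Big)d\mu .
\end{equation}
The numbers $b_j(\mu_\theta)$ are comparable to $b_j(\mu)$. So only those $\mu$ contribute for which $|\mu|\lesssim1$ and $T\ge b_i\gtrsim C_0\beta_i$.

The function $e_j$ is the sum of the principal minors of order $2j$, and these are nonnegative. In an orthonormal basis which diagonalizes $S$, we see that $e_j(\mu_\theta)$ is a combination of $1,e^{2\theta},\dots,e^{2n\theta}$ with nonnegative coefficients. Hence all $\theta$-derivatives of $\log B_j(\mu_\theta)$ of positive order are uniformly bounded. So are all $\theta$-derivatives of $\psi(\mu_\theta)$.

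For $\theta$ in the rectangle of Lemma \ref{complex},
\[
|\im\langle\mu_\theta,u\rangle|\lesssim|\im\theta|\,\|\mu S\|_{HS}\|uS\|_{HS}\lesssim|\im\theta|\,T^{1/2}R\beta_i^{1/2}\lesssim C_0^{-1/2}|\im\theta|\,RT .
\]
We fix $C_0$ so large that this is absorbed by the decay in Lemma \ref{complex}. Then the holomorphic function $H_z^{\mu_\theta}(x)e^{i\langle\mu_\theta,u\rangle}$ is $O(e^{-\Lambda|\im\theta|})$, with $\Lambda\approx RT\gtrsim R^{1/20}$. Extend $\varrho(\theta)e^{l\theta}\psi(\mu_\theta)$ to the rectangle by its Taylor polynomial of degree $N'$ in $i\im\theta$. The $\bar\partial$-derivative of the extension is $O(|\im\theta|^{N'})$. By Stokes' formula, the inner integral in \eqref{flow} is $O(\Lambda^{-N'})$. Since $N'$ is arbitrary, \eqref{negl} follows.
\end{proof}

Next we introduce a probability measure near the orbit of $(x,u)$. Let $h$ be distributed according to Haar measure on $O(n)$. Let $Y=\varrho(y-y')$, where $y,y'$ are uniform in the unit ball of $\RR^n$ and $\varrho$ has density $(n+1)\varrho^n$ on $[0,1]$. All these variables are independent. The vector $Y$ is bounded and has a bounded density. Its characteristic function $\zeta$ is radial and has bounded derivatives. It is an average of squares of real functions, and the values $\varrho\lesssim(1+|\xi|)^{-1}$ give
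\begin{equation}\label{zeta}
\zeta(\xi)\gtrsim(1+|\xi|)^{-n-1}.
\end{equation}
Let $\mathfrak m$ be the law of $(hx,\,huh^T+[hx,Y])$. Its Euclidean Fourier transform is
\begin{equation}\label{Psi}
\Psi(\xi,\mu)=\int_{O(n)}e^{i\langle\xi,hx\rangle+i\langle\mu,huh^T\rangle}\zeta(\mu hx)\,dh .
\end{equation}
Define $V$ by letting $1/V$ be the supremum of the $\mathfrak m$-measures of Euclidean unit balls. Majorizing the indicator of a cube by a nonnegative function with compactly supported Fourier transform, we get
\begin{equation}\label{energy}
\iint_{\mathcal C}|\Psi(\xi,\mu)|^2d\xi\,d\mu\lesssim V^{-1}\qquad\text{for every unit cube }\mathcal C .
\end{equation}

\begin{lemma}\label{volume}
If $n$ is even, then
\[
V\gtrsim(1+|x|)^{n-1}R^\kappa\prod_ia_i^{2(r-i)}.
\]
If $n$ is odd, then
\[
V\gtrsim R^{\kappa-1}\max\{\Theta^{2r},(1+\sigma_1-\sigma_r)^2\}\prod_ia_i^{2(r-i+1)}.
\]
\end{lemma}

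\begin{proof}
Let $O(n)$ act orthogonally on a fixed Euclidean space containing a point $P$. Let $J$ be the norm of any exterior power of the linear map $X\mapsto X\cdot P$ on $\so(n)$. Then the probability that $h\cdot P$ lies in a given ball of fixed radius is $O(1/J)$. To see this, note that the same exterior power of the differential of $h\mapsto h\cdot P$ has norm $J$ at every $h$. Cover $O(n)$ by finitely many bounded Cayley charts, in which this map is rational of bounded degree. Split each chart according to the largest minor of the relevant order, freeze the variables which do not occur in this minor, and apply the area formula and B\'ezout's theorem.

For fixed $Y$ the map $(x',u')\mapsto(x',u'+[x',Y])$ is linear, with uniformly bounded inverse. So we can bound $V$ from below by applying this remark to $P=(x,u)$. The singular values of $X\mapsto[X,u]$ include $\sigma_i+\sigma_j$ and $\sigma_i-\sigma_j$ for $i<j$, each twice. If $n$ is odd they also include each $\sigma_i$ twice. Taking the product of those which exceed $1$, we get for odd $n$
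\begin{equation}\label{V1}
V\gtrsim(1+\sigma_1-\sigma_r)^2\prod_i(1+\sigma_i)^{2(r-i+1)}.
\end{equation}

Let $n$ be even, and choose an orthogonal complex structure which commutes with $u$ and has the orientation of $u$ on each invariant plane. Write $\so(n)=\mathfrak k\oplus\mathfrak k^\perp$, where $\mathfrak k\cong\mathfrak u(r)$ is its centralizer. The map $X\mapsto[X,u]$ preserves both summands, and on $\mathfrak k^\perp$ its singular values are the $\sigma_i+\sigma_j$. Moreover $X\mapsto Xx$ maps $\mathfrak k$ onto $x^\perp$, with Jacobian $c|x|^{n-1}$. So the map sending $X$ to $Xx$ and the $\mathfrak k^\perp$-component of $[X,u]$ is block triangular, and
\[
V\gtrsim(1+|x|)^{n-1}\prod_{i<j}(1+\sigma_i+\sigma_j)^2 .
\]
As $1+\sigma_i\ge Ra_i$, the even case follows.

Let $n$ be odd and $|x|\ge1$. We estimate the measure of a unit ball in three steps. The probability that $hx$ lies in a given unit ball is $O(|x|^{-2r})$. Given $hx$, the compression of $huh^T+[hx,Y]$ to $(hx)^\perp$ does not depend on $Y$. It is uniformly distributed on the $O(2r)$-orbit of a matrix whose parameters satisfy $\sigma_i'\ge\sigma_{i+1}$, by interlacing. So it lies in a given unit ball with probability $O(\prod_{i<r}(1+\sigma_{i+1})^{-2(r-i)})$. Finally, given $h$, the matrix $[hx,Y]$ lies in a given unit ball with probability $O(|x|^{-2r})$. Thus
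\[
V\gtrsim|x|^{4r}\prod_{i\ge2}(1+\sigma_i)^{2(r-i+1)}\ge\Big(\frac{|x|^2}R\Big)^{2r}R^{\kappa-1}\prod_ia_i^{2(r-i+1)}.
\]
Together with \eqref{V1}, this proves the odd case.
\end{proof}

The following lemma lets us pass from the Lebesgue averages in \eqref{energy} to a single energy. The use of o-minimality is taken from \cite{BGZZ}. We need two facts. Parameter integrals of semialgebraic functions are definable in the structure $\RR_{\mathrm{an},\exp}$ \cite[Theorem 1.3]{CM}, and this structure is o-minimal \cite{DMM}. It follows that, in a family of functions of one real variable given by such integrals, the number of intervals of monotonicity is uniformly bounded.

\begin{lemma}\label{reverse}
For every integer $M\ge1$ there is a constant $C$, independent of $(x,u)$ and $(\xi,\mu)$, such that
\[
|\Psi(\xi,\mu)|\le C\int_0^\infty\tau^Me^{-\tau}|\Psi(\tau\xi,\tau\mu)|\,d\tau .
\]
\end{lemma}

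\begin{proof}
We have $\Psi(\tau\xi,\tau\mu)=\mathbb E\,e^{i\tau P}$, where $P$ is a real polynomial of bounded degree in $(h,\varrho,y,y')$. In Cayley coordinates the law of these variables has a semialgebraic density. Put
\[
\Gamma(s)=\int_0^\infty\tau^Me^{-\tau}\Psi(\tau\xi,\tau\mu)e^{-i\tau s}d\tau=M!\;\mathbb E\,\big(1+i(s-P)\big)^{-M-1}.
\]
The real and imaginary parts of $\Gamma$ are integrals of semialgebraic functions, with $s$ and the coefficients of $P$ as parameters. So they have boundedly many intervals of monotonicity in $s$, and $\|\Gamma'\|_1\lesssim\|\Gamma\|_\infty$. Fourier inversion at $\tau=1$ and an integration by parts give
\[
\frac{2\pi}e|\Psi(\xi,\mu)|=\Big|\int\Gamma(s)e^{is}ds\Big|\le\|\Gamma'\|_1\lesssim\|\Gamma\|_\infty .
\]
The first expression for $\Gamma$ bounds $\|\Gamma\|_\infty$ as required.
\end{proof}

\begin{proposition}\label{bound}
We have $|K_R(x,u)|\lesssim R^{-\kappa/2}$.
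\end{proposition}

\begin{proof}
By Lemma \ref{local} it is enough to estimate
\[
I=\int\chi(\mu)K_R^\mu(x)e^{i\langle\mu,u\rangle}d\mu=\int\chi(\mu)\int_{O(n)}K_R^\mu(hx)e^{i\langle\mu,huh^T\rangle}dh\,d\mu .
\]
The second equality comes from the invariance of $\chi$ and $K_R$.

\emph{Step 1: separating the amplitude.} Let $\vartheta$ be a function on $\RR^n$ with uniformly bounded derivatives, equal to $1$ on the sphere $|y|=|x|$ and supported in the shell $\Sigma=\{y:||y|-|x||\le2\}$. Put
\[
G_\mu(y)=\frac{\vartheta(y)K_R^\mu(y)}{\zeta(\mu y)},\qquad\mathcal N(\mu)^2=\int|\Psi(\xi,\mu)|^2(1+|\xi|)^{-2n}d\xi .
\]
By \eqref{Psi} and Fourier inversion, the inner integral in $I$ equals
\[
(2\pi)^{-n}\int\widehat{G_\mu}(\xi)\Psi(\xi,\mu)\,d\xi .
\]
It is therefore bounded by $C\|G_\mu\|_{W^{n,2}}\,\mathcal N(\mu)$, where $W^{n,2}$ is the Sobolev space of order $n$.

If $n$ is odd, then with $z=1+it$
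\[
\widetilde F_R(\lambda,y_0)=\sqrt\pi\,e^{-\lambda}\int\phi(t/R)e^{-it(\lambda-1)}z^{-1/2}e^{-y_0^2/4z}dt .
\]
Derivatives in $y_0$ produce powers of $y_0/z$ and $1/z$, which are absorbed by $|e^{-y_0^2/4z}|=e^{-y_0^2/4|z|^2}$. For $y\in\Sigma$, each derivative in $t$ of the amplitude costs $O(\Theta/R)$. Two integrations by parts show that $\widetilde F_R$ and its $y_0$-derivatives are bounded by a constant times
\[
\omega_0(\lambda)=R^{1/2}e^{-\lambda}\big(1+R|\lambda-1|/\Theta\big)^{-2}.
\]
If $n$ is even we put $\omega_0=|F_R|$. Now \eqref{kernel}, Lemma \ref{laguerre} and \eqref{zeta} give, with $\omega(\lambda)=(1+\lambda)^{C}\omega_0(\lambda)$,
\[
\|G_\mu\|_{W^{n,2}}\lesssim\Big(\int_\Sigma(1+|\mu y|)^{-2n}dy\Big)^{1/2}\,b_1\cdots b_r\sum_k\omega(\lambda_k(\mu)).
\]
In both cases
\[
\int_0^\infty\omega(\lambda)(1+\lambda)^{D+r}d\lambda\lesssim\delta:=(R^{-1/2}\Theta)^\eps .
\]

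The integral over $\Sigma$ is $O(W(\mu))$, where
\[
W(\mu)=(1+|x|)^{n-1}\ \ (n\text{ even}),\qquad W(\mu)=\prod_j\min\{1+|x|,b_j^{-1}\}^2\ \ (n\text{ odd}).
\]
This is clear for even $n$. For odd $n$ and $T\ge1$, the part of the sphere $|y|=\ell$ where $|\mu y|\le T$ has area $O(T^{2r}\prod_j\min\{\ell,b_j^{-1}\}^2)$. Indeed, where a given coordinate is the largest, the sphere is a Lipschitz graph over the others. If this coordinate is $y_0$ the bound is immediate. If it belongs to the $j$-th plane, then $|y_0|\le\ell\lesssim T/b_j$, so that $y_0$ can take its place. It remains to sum over dyadic $T$ and to integrate in $\ell$.

By the Cauchy--Schwarz inequality we arrive at
\begin{equation}\label{CS}
|I|^2\lesssim\int\chi W\,d\nu_\omega\,\int\mathcal N^2\,d\nu_\omega .
\end{equation}

\emph{Step 2: averaging over dilations.} Apply Lemma \ref{reverse} with $M=D+r+n$, then the Cauchy--Schwarz inequality, and rescale $\xi$. We get
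\[
\mathcal N(\mu)^2\lesssim\int_0^\infty\tau^{D+r}(1+\tau)^{2n}e^{-\tau}\mathcal N(\tau\mu)^2\,d\tau .
\]
By Lemma \ref{average} and \eqref{energy}, the second factor in \eqref{CS} is $O(\delta/V)$. Since $W(\tau\mu)\approx W(\mu)$ for $1\le\tau\le2$, Lemma \ref{average} also applies to the first factor. Thus
\begin{equation}\label{key}
|I|^2\lesssim\frac{\delta^2}V\int_{\{b_i\le2C\beta_i,\ 1\le i\le r\}}W(\mu)\,d\mu .
\end{equation}

\emph{Step 3: even $n$.} By \eqref{key}, \eqref{weyl}, Lemma \ref{volume} and \eqref{ab},
\[
R^\kappa|I|^2\lesssim\prod_i\beta_i^{4(r-i)+1}a_i^{-2(r-i)}\le1 .
\]

\emph{Step 4: odd $n$.} Here $W(\mu)\prod b_j^2\lesssim\min\{1,b_r^2R\Theta\}$. So the same results give
\[
R^\kappa|I|^2\lesssim\frac{\Theta^2}{\max\{\Theta^{2r},(1+\sigma_1-\sigma_r)^2\}}\cdot\prod_{i<r}\frac{\beta_i^{4(r-i)+1}}{a_i^{2(r-i+1)}}\cdot\frac{\beta_r\min\{1,\beta_r^2R\Theta\}}{a_r^2}.
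\]
By \eqref{ab}, the $i$-th term of the product is at most $a_i^{1/2}\le1$. If $\beta_r=a_r^2$, all three factors are at most $1$ and we are done.

Otherwise $\beta_r=R^{-19/20}$ and $a_r\le R^{-19/40}$. As $a_r\ge1/R$, the last factor is at most $R^{3/20}\Theta$. Suppose that $r\ge2$. Then the maximum is at least $\Theta^3(1+\sigma_1-\sigma_r)^{1/2}$, and
\[
\frac{a_1}{1+\sigma_1-\sigma_r}\le\frac{1+\sigma_r}R=a_r .
\]
Hence $R^\kappa|I|^2\lesssim R^{3/20}a_r^{1/2}\le1$. If $r=1$ we argue directly. From $|F_R(\lambda)|\lesssim Re^{-\lambda}$ we get $|K_R^\mu(x)|\lesssim RH_1^\mu(0)\lesssim R$. So $|I|\lesssim R\beta_1^3\le R^{-3/2}$, and $\kappa=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=2$ the stated range is $p=1$. For $n\ge3$ the estimate follows from Propositions \ref{cond} and \ref{bound}. We conclude by showing, with an example of Knapp type, that the range cannot be enlarged.

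Let $J\in\so(n)$ be the standard complex structure of $\RR^{2r}$, extended by zero if $n$ is odd. Let $\mathfrak k\cong\mathfrak u(r)$ consist of the matrices in $\so(2r)$ which commute with $J$. Write
\[
\so(n)=\RR J\oplus\mathfrak k_0\oplus\mathfrak k^\perp,\qquad\mathfrak k=\RR J\oplus\mathfrak k_0,
\]
with orthogonal summands. Then $\dim\mathfrak k^\perp=\kappa-\eps$. Near $J/r$ the matrix $\Omega_\mu$ is a smooth function of $\mu$. There $\lambda_0(\mu)=\sum b_j\ge\langle\mu,J\rangle$, with equality on $\mathfrak k$. So $\lambda_0(\mu)-\langle\mu,J\rangle$ vanishes to second order on $\mathfrak k$. For small $\delta>0$ we parametrize
\[
\mu=J/r+\delta w_1+w_2+\sqrt\delta\,w_3,\qquad w=(w_1,w_2,w_3)\in\RR J\times\mathfrak k_0\times\mathfrak k^\perp .
\]
For small $w$ we then have $\lambda_0(\mu)=1+O(\delta)$.

Let $\psi\ne0$ be a bump function supported near $w=0$. Let $\gamma\ne0$ be an even Schwartz function whose Fourier transform has compact support. Define $f$ by
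\[
f^\mu(x)=\psi(w)\,e^{-\langle\Omega_\mu x,x\rangle/4}\,\gamma(\sqrt\delta\,x_0),
\]
omitting the last factor if $n$ is even. The Gaussian is $\varphi_0^\mu$, so the spectrum of $f$ lies in $[1-C\delta,1+C\delta]$. By Plancherel's theorem,
\[
\|f\|_2^2\approx\delta^{1+(\kappa-\eps)/2}\,\delta^{-\eps/2}.
\]
If $n$ is even, $f^\mu(x)$ is a Schwartz function of $(w,x)$, uniformly in $\delta$. If $n$ is odd, the unit vector spanning $\ker\mu$ differs from the last coordinate vector by $\sqrt\delta$ times a uniformly smooth function of $w$. So $f^\mu(x)$ is again uniformly Schwartz, once the last coordinate of $x$ is rescaled by $\sqrt\delta$. The $L^1$ norm of an inverse Fourier transform is unchanged by affine changes of the frequency variable. Hence $\|f\|_1\lesssim\delta^{-\eps/2}$, and
\[
\|f\|_2^2/\|f\|_1^2\gtrsim\delta^{1+\kappa/2}.
\]
Suppose that \eqref{R} holds, and put $\theta=2/p-1$. Then
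\[
\|f\|_2^2=\int_{|\lambda-1|\le C\delta}\langle\cP_\lambda f,f\rangle\,d\lambda\lesssim\delta\|f\|_p^2\le\delta\|f\|_1^{2\theta}\|f\|_2^{2-2\theta}.
\]
Thus $\delta^{\theta(1+\kappa/2)}\lesssim\delta$ as $\delta\to0$. This forces $\theta\ge2/(\kappa+2)$, which is $p\le p_*(\kappa+1)$.
\end{proof}

\end{document}
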